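# Three approximate Markov conditions force a classical variable and make erasure correction on the Fano plane rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tripartite quantum state with one small conditional mutual information can be far from every Markov chain. We prove that if all three conditional mutual informations are at most $\eta$, the state is within $C\eta^c$, in trace norm, of one in which the parties share a classical variable and are otherwise independent. The constants are universal, and nothing is assumed about dimensions or spectra. It follows that the rigidity theorem of Song and Cao holds for approximate codes, uniformly in the dimension. A code that encodes one qudit of dimension $D$ into seven and corrects the erasures of Steane's code with error $\varepsilon$ is within $C\varepsilon^c$ of an exact qubit stabilizer code. The least possible error is polynomially related to the relative distance from $D$ to a power of $2$.

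## I. Introduction

Song and Cao [1] showed that the erasure pattern of Steane's code can be realized with one $D$-dimensional qudit per site only if $D$ is a power of $2$, and then only by stabilizer codes, up to local unitaries. Their proof shares its mechanism with the constrained entropy inequalities of Linden, Winter and Cadney [2,3]. Several conditional mutual informations vanish at once, and the structure theorem of Hayden, Jozsa, Petz and Winter [4] then produces a classical variable held by several parties.

This mechanism needs exact equalities. The structure theorem has no dimension-free approximate version: a state can have arbitrarily small conditional mutual information and remain a constant distance from all Markov chains [5,6]. Approximate recovery maps do exist [7], but they are channels, not shared variables. For approximate codes, Ref. [1] therefore obtains only an unquantified gap for each fixed $D$, by compactness. That leaves open whether approximate codes escape the arithmetic obstruction as $D$ grows, as they escape other limits on exact codes [8].

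Here we show that three simultaneous Markov conditions are stable in every dimension, although one is not (Theorem 1). Greenberger–Horne–Zeilinger (GHZ) states are then robustly determined by the spectra of their marginals (Corollary 1), and approximate codes on the Fano plane are close to exact stabilizer codes (Theorem 2).

The difficulty is that the classical variable can take arbitrarily many values, while the hypothesis controls errors only on average. Finding the values by repeated splitting loses a little at each of unboundedly many steps. We avoid this loss with a variational problem whose maximizer confines all the splittings to a region where errors can be repaired.

## II. Results

All systems are finite-dimensional, and $C,c>0$ denote universal constants.

### A. Three approximate Markov conditions force a classical variable

A state of three parties *has a common classical variable* if it is of the form
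$$\sigma=\sum_x\mu_x\,\sigma_x^1\otimes\sigma_x^2\otimes\sigma_x^3,\tag{1}$$
where $\mu$ is a probability distribution and, for each party $i$, the states $\sigma_x^i$ have mutually orthogonal supports. All three conditional mutual informations of such a state vanish.

**Theorem 1 (Approximate Markov triples).** *Let $\rho$ be a state of three parties with*
$$I(1;2|3),\ I(1;3|2),\ I(2;3|1)\ \le\ \eta .$$
*Then some state $\sigma$ on the same space has a common classical variable and satisfies $\|\rho-\sigma\|_1\le C\eta^c$.*

States of the form (1) are the spectrum broadcast structures of quantum Darwinism [9]. Theorem 1 says that three observers suffice to certify one, however large their systems are. The proof also gives the following.

**Corollary 1 (GHZ states).** *Let $\psi$ be a pure state of four systems of dimension $q$. Suppose that every marginal on one or two systems is within $\varepsilon$, in trace norm, of the maximally mixed state on some subspace of dimension $q$. Then there are orthonormal bases of the four systems with*
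$$\Big\|\psi-q^{-1/2}\sum_j e_j\otimes f_j\otimes g_j\otimes h_j\Big\|\le C\varepsilon^c .$$

### B. Approximate codes on the Fano plane are nearly stabilizer codes

Label eight systems of dimension $D$ by $\mathrm{GF}(2)^3$. The origin is the reference $R$, the other seven points are the sites, and a *line* is a set of three sites with zero sum. We use the two patterns of Ref. [1].

- $\Gamma_{\rm F}$, the pattern of Steane's code, consists of the sets of sites that contain a line.
- $\Gamma_{\rm NF}$, the pattern of the color code of odd dimension, is $\Gamma_{\rm F}$ with $\{110,101,011\}$ removed and its complement added.

In both, a set of sites belongs to the pattern exactly when its complement does not.

A *code* is a pure state $\psi$ of the eight systems with $\psi_R=1/D$. Its *error* for a pattern $\Gamma$ is
$$\max_{X\notin\Gamma}\|\psi_{RX}-\psi_R\otimes\psi_X\|_1 .$$
Up to powers, this is the largest entanglement infidelity of optimal recovery from the erasure of a set outside $\Gamma$ [10].

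**Theorem 2 (Approximate codes).** *Let $D\ge2$, and let $\psi$ be a code with error at most $\varepsilon$ for $\Gamma\in\{\Gamma_{\rm F},\Gamma_{\rm NF}\}$, where $\varepsilon$ is below a universal constant. Then there is a stabilizer code $\psi'$ with error $0$ for $\Gamma$, in a dimension $D'$, such that*
$$|D'/D-1|\le C\varepsilon^c,\qquad \|\psi-\psi'\|\le C\varepsilon^c .$$
*The second bound holds after embedding $\mathbb C^D$ and $\mathbb C^{D'}$ isometrically in a common space, separately on each system. The dimension $D'$ is a power of $2$ for $\Gamma_{\rm F}$ and odd for $\Gamma_{\rm NF}$.*

Let $\varepsilon_\Gamma(D)$ be the least error in dimension $D$. Let $\Delta_\Gamma(D)$ be the least value of $|D'/D-1|$, where $D'\ge2$ runs over powers of $2$ for $\Gamma_{\rm F}$ and over odd numbers for $\Gamma_{\rm NF}$.

**Corollary 2 (The cost of the wrong dimension).** $\;c\,\Delta_\Gamma(D)^C\le\varepsilon_\Gamma(D)\le C\,\Delta_\Gamma(D)^{1/2}$.

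*Proof.* The lower bound is Theorem 2. For the upper bound, take an exact code in dimension $D'$ [1], and embed or truncate each system to dimension $D$. Its one-system marginals are maximally mixed, so the vector moves by $O(\Delta^{1/2})$. Uhlmann's theorem restores $\psi_R=1/D$ at the same cost. ∎

So for Steane's pattern the error stays above a universal constant in all the dimensions $3\cdot2^k$. For the color code's pattern the obstruction in even dimensions fades polynomially with $D$.

### C. An inequality of Ingleton type without constraints

**Corollary 3.** *For a state of four parties, let $\eta$ be the largest of the three conditional mutual informations among parties $1,2,3$, and let $d$ be their joint dimension. Then*
$$I(1;2)\le I(1;2|4)+I(3;4)+C\eta^c\log d .$$

*Proof.* For any extension of (1), we have $I(1;2)=S(x)$, and data processing gives $I(1;2|4)\ge S(x|4)$ and $I(3;4)\ge I(x;4)$. By Theorem 1 and Uhlmann's theorem, the given state is within $C\eta^c$ of such an extension. Apply the Alicki–Fannes inequality [11]. ∎

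## III. Discussion

The rigidity found in Ref. [1] is not a consequence of demanding perfect recovery. It holds at a fixed error level in every dimension, and so does the classical structure behind it.

We have not settled the question that lies behind Corollary 3, whether the four-party quantum entropy cone is smaller than the cone of strong subadditivity and weak monotonicity (see Refs. [3,12]). That question concerns conditional mutual informations that are small relative to the entropies, whereas Theorem 1 needs them to be small absolutely. For the same reason, Theorem 2 says nothing about codes whose sites exceed the encoded system by $o(\log D)$ qubits. Our exponents $c$ are very small, and we have not tried to optimize them.

## IV. Methods

### A. Conventions and outline

The Supplementary Notes contain the complete proofs, which use no computer. We write $a\lesssim b$ for $a\le Cb$. A quantity is *small* if it is at most $C\varepsilon^c$, and $\approx$ means that a distance is small. The constants may change from line to line, and $\varepsilon>0$ is always below a universal constant.

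Note 1 converts the entropic hypothesis into an identity between powers of the marginals, and reduces to maximally mixed one-party marginals. Note 2 treats that case. It finds projectors of one party that the others can predict and within which the state factorizes, and assembles them into a classical variable. Note 3 proves Corollary 1. Note 4 proves Theorem 2 by building a finite group of approximate stabilizers and rounding it to an exact one.

### B. Relation to earlier work

The case $\eta=0$ of Theorem 1 is known [2–4]; see also Hayashi and Zhao [13]. Earlier quantitative results on the emergence of classical variables, such as Ref. [14], depend on a dimension.

The closest dimension-free result is Kitaev's theorem on almost idempotent channels [15], from which we take the strategy of alternating splitting with error reduction. His hypothesis is in the completely bounded norm and so controls every input. Ours controls one state, which is why Lemma 2.3 is needed.

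Lemma 1.1(a) is a variant of the interpolation argument of Ref. [16]. The resolvent estimate in Lemma 1.2 follows Ref. [17], and the thresholding in Note 2 is Connes's [18]. We use de la Salle's orthogonalization theorem [19]. In Note 4, the comparison of two GHZ structures on a plane comes from Ref. [1], and the rounding uses the averaging and dilation arguments of Kazhdan [20] and of Gowers and Hatami [21].

---

# Supplementary Information

## Supplementary Note 1. Reduction to maximally mixed marginals

Let $z=(1+\mathrm it)/2$ with $|t|\le1$. Powers are taken on supports, and each Hilbert–Schmidt norm is taken on the systems on which the operator acts. For an ordering $(i,j,k)$ of the parties put
$$V_{j\to i}=\rho_{ij}^z\rho_j^{-z},\qquad m_z(\rho)=\max_{(i,j,k)}\|\rho^z-V_{j\to i}\,\rho_{jk}^z\|_2 .$$
For $X$ on $ij$ and $Y$ on $jk$,
$$\|XY\|_2^2=\operatorname{Tr}\big[\operatorname{Tr}_i(X^\dagger X)\operatorname{Tr}_k(YY^\dagger)\big].\tag{S1}$$
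Hence $\|X\rho_{jk}^z\|_2=\|X\rho_j^z\|_2$, and $\|V_{j\to i}Y\|_2\le\|Y\|_2$, with equality if $\rho_j$ is invertible.

We will prove the following statement, which gives Theorem 1 by Lemma 1.1(a).

**Proposition 1.** *If $m_z(\rho)\le\varepsilon$, then $\rho\approx\sigma$ for a state $\sigma$ with a common classical variable.*

Call a mixture of product states, indexed by $x$, *readable* if each party has a measurement that returns $x$ except with small probability.

**Lemma 1.1.**

*(a) Under the hypothesis of Theorem 1, $m_z(\rho)^2\lesssim\eta$ for some $|t|\le1$.*

*(b) $|m_z(\rho)-m_z(\sigma)|\lesssim\|\rho-\sigma\|_1^{1/2}$.*

*(c) A state whose one-party marginals are within $\gamma$ of maximally mixed is within $O(\sqrt\gamma)$ of a state whose one-party marginals are maximally mixed.*

*(d) A readable mixture is at small distance from a state with a common classical variable.*

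*Proof.* (a) Let $f(w)=\operatorname{Tr}[\rho^{1-w}\rho_{ij}^w\rho_j^{-w}\rho_{jk}^w]$. Then $f(0)=1$ and $f'(0)=-I(i;k|j)$, in nats. The function is bounded on the strip $0\le\operatorname{Re}w\le\frac12$, and $|f|\le1$ on both edges. So $1-\operatorname{Re}f$ is nonnegative and harmonic. Differentiating its Poisson integral at $0$ gives
$$I(i;k|j)\ge\int_{\mathbb R}\frac{\pi}{1+\cosh\pi t}\,\big(1-\operatorname{Re}f(z)\big)\,dt .$$
Also $\|\rho^z-V_{j\to i}\rho_{jk}^z\|_2^2\le2(1-\operatorname{Re}f(z))$. Sum over the six orderings and choose $t$.

(b) The function $x\mapsto x^{1+\mathrm it}$ is $\sqrt2$-Lipschitz on $[0,\infty)$. With the Powers–Størmer inequality, this gives $\|\rho^z-\sigma^z\|_2\lesssim\|\rho-\sigma\|_1^{1/2}$, and likewise for all marginals. Let $V,V'$ be the operators $V_{j\to i}$ of $\rho,\sigma$. By (S1),
$$\|V\rho_{jk}^z-V'\sigma_{jk}^z\|_2\le\|\rho_{jk}^z-\sigma_{jk}^z\|_2+\|V\sigma_j^z-\sigma_{ij}^z\|_2 .$$
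The last term is at most $\|\sigma_j^z-\rho_j^z\|_2+\|\rho_{ij}^z-\sigma_{ij}^z\|_2$.

(c) Let $q_i$ be the dimensions, and conjugate $\rho$ by $\bigotimes_i\min(1,(q_i\rho_i)^{-1/2})$. The result $\tilde\rho$ has $\tilde\rho_i\le1/q_i$ and trace $1-\theta$ with $\theta\le3\gamma$. It is $O(\sqrt\gamma)$-close to $\rho$ by the gentle measurement lemma. If $\theta>0$, add $\theta^{-2}\bigotimes_i(1/q_i-\tilde\rho_i)$.

(d) We use the following theorem [19]. If a measurement $(M_x)$ and a state $\omega$ satisfy $\sum_x\operatorname{Tr}\omega M_x^2>1-\delta$, then a projective measurement $(Q_x)$ on the same space satisfies $\sum_x\operatorname{Tr}\omega(M_x-Q_x)^2<9\delta$.

Apply it on party $i$ with $\omega=\sum_x\mu_x\sigma_x^i$. Then $\delta$ is small, because $\operatorname{Tr}\omega M_x^2\ge\mu_x(\operatorname{Tr}\sigma^i_xM_x)^2$. Since $\mu_x\sigma_x^i\le\omega$, the projectors $Q_x^i$ also return $x$ except with small probability. Replace each $\sigma_x^i$ by $Q_x^i\sigma_x^iQ_x^i$ and normalize. ∎

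**Lemma 1.2 (Local spectra are nearly classical).** *Let $\rho$ be invertible, with $m_z(\rho)\le\varepsilon$. The eigenvalues of each $\rho_i$ can be grouped into bins, with ratios at most $e^{\varepsilon^{1/8}}$ inside a bin, so that measuring the bins changes $\rho$ by a small amount.*

*Proof.* Put $\varphi=\rho_{12}^z$, $\xi=\rho^z$, and $s_i=\rho_{i3}^z$ for $i=1,2$. On operators $S$ of parties $i3$ define
$$J_iS=S\rho_i^{-z}\varphi,\qquad J_i'S=\varphi\rho_i^{-z}S,\qquad \Delta_iS=\rho_iS\rho_i^{-1}.$$
On operators of all three parties define $\Delta X=\rho_{12}X\rho_{12}^{-1}$. The maps $J_i,J_i'$ are Hilbert–Schmidt isometries, and direct computation gives
$$J_i^*\Delta J_i=\Delta_i,\qquad J_i'^*\Delta^{-1}J_i'=\Delta_i^{-1}.$$
Both $y=J_is_i$ and $y'=J_i's_i$ lie within $\varepsilon$ of $\xi$.

Let $\mathcal R=(1+\Delta)^{-1}$ and $\mathcal R_i=(1+\Delta_i)^{-1}$. The expression $2\operatorname{Re}\langle X,y\rangle-\langle X,(1+\Delta)X\rangle$ falls short of its maximum $\langle y,\mathcal Ry\rangle$ by at least $\|X-\mathcal Ry\|_2^2$. Take $X=J_i\mathcal R_is_i$, and argue in the same way with $J_i'$ and $\Delta^{-1}$:
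$$\begin{aligned}
\|J_i\mathcal R_is_i-\mathcal Ry\|_2^2&\le\langle y,\mathcal Ry\rangle-\langle s_i,\mathcal R_is_i\rangle,\\
\|J_i'(1-\mathcal R_i)s_i-(1-\mathcal R)y'\|_2^2&\le\langle s_i,\mathcal R_is_i\rangle-\langle y',\mathcal Ry'\rangle .
\end{aligned}$$
The right sides sum to $O(\varepsilon)$. Put $u=\langle\xi,\mathcal R\xi\rangle$ and $v=\|\mathcal R\xi\|_2^2$. Up to errors $O(\sqrt\varepsilon)$, we have
$$J_i\mathcal R_is_i=\mathcal R\xi,\quad J_i'(1-\mathcal R_i)s_i=(1-\mathcal R)\xi,\quad \langle s_i,\mathcal R_is_i\rangle=u,\quad\|\mathcal R_is_i\|_2^2=v .$$

Expand in a basis of party 3. The matrix entries acting on party 1 commute with those acting on party 2. Exchanging them and applying the Cauchy–Schwarz inequality gives
$$|\langle J_1S_1,J_2S_2\rangle|\le\prod_i\|\Delta_i^{1/2}S_i\|_2,\qquad
|\langle J_1'S_1,J_2'S_2\rangle|\le\prod_i\|\Delta_i^{-1/2}S_i\|_2 .$$
Use the first bound with $S_i=\mathcal R_is_i$ and the second with $S_i=(1-\mathcal R_i)s_i$. Up to $O(\sqrt\varepsilon)$, they give $v\le u-v$ and $1-2u+v\le u-v$. Adding, we get $1-4u+4v\lesssim\sqrt\varepsilon$, and so
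$$\|(1-2\mathcal R_1)s_1\|_2^2\lesssim\sqrt\varepsilon .$$
Here $1-2\mathcal R_1$ multiplies the block between eigenvalues $\lambda,\lambda'$ of $\rho_1$ by $\tanh(\frac12\ln(\lambda/\lambda'))$. By symmetry, the same bound holds with $\rho_{12}^z$ in place of $s_1$.

Cut the logarithmic spectrum of $\rho_1$ by a randomly shifted grid of spacing $\varepsilon^{1/8}$. The parts of $\rho_{12}^z$ and $\rho_{13}^z$ that connect different bins have expected squared norm $O(\varepsilon^{1/8})$. Fix a shift that achieves this. Every unitary $U$ that is scalar on each bin then nearly commutes with both operators. Since $\rho^z\approx\rho_{13}^z\rho_1^{-z}\rho_{12}^z$, Eq. (S1) gives $U\rho U^\dagger\approx\rho$. Average over $U$, and treat the other two parties likewise. ∎

**Reduction of Proposition 1.** Note 2 shows that a state with maximally mixed one-party marginals and small $m_z$ is at small distance from a readable mixture. We deduce the general case.

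By Lemma 1.1(b) we may assume that $\rho$ is invertible. Let $\hat\rho\approx\rho$ be the state after measuring the bins. Let $\Lambda_i$ measure the bin of party $i$ and append a maximally mixed ancilla. Choose its dimension proportional, up to a factor $e^{2\varepsilon^{1/8}}$, to the eigenvalues in that bin.

The state $\rho'=(\bigotimes_i\Lambda_i)(\rho)$ has nearly maximally mixed one-party marginals. The ancilla dimensions cancel block by block, so $m_z(\rho')=m_z(\hat\rho)$, which is small. By Lemma 1.1(b,c) and Note 2, $\rho'$ is near a readable mixture. Discarding the ancillas gives a mixture of products near $\rho$.

This mixture is still readable. Party 1 applies $\Lambda_1$ and then its former measurement. Discarding the ancilla and applying $\Lambda_1$ leaves $\rho'$ unchanged, so the result still agrees with that of party 2, and hence with $x$, except with small probability. The same holds for the other parties. Lemma 1.1(d) finishes the reduction.

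## Supplementary Note 2. Finding the classical variable

Assume that $\rho_i=1/q_i$ for each $i$ and that $m_z(\rho)\le\varepsilon$. Let $\tau$ be the normalized trace of any one party, with norms $|X|_1=\tau(|X|)$ and $|X|_2=\tau(X^\dagger X)^{1/2}$. Put $\|X\|_\rho^2=\operatorname{Tr}\rho X^\dagger X$. An *effect* is an operator between $0$ and $1$.

For $X$ on a party other than $i$, define $E_iX$ on party $i$ by requiring $\tau(Y\,E_iX)=\operatorname{Tr}\rho YX$ for all $Y$ on party $i$. The map $E_i$ is positive, unital and preserves $\tau$. It gives the best approximation to $X$ on party $i$ in $\|\cdot\|_\rho$. On party 1 put
$$T=E_1E_2,\qquad \mathcal E(X)=\tau(X^\dagger X)-\tau(X^\dagger T(X))=\|X-E_2X\|_\rho^2 .$$
The map $T$ is self-adjoint for $\tau$, with spectrum in $[0,1]$.

A Hermitian $X$ on party 1 commutes with $X'=E_2X$, so the two have a joint distribution in $\rho$. The value $\mathcal E(1[X>s])$ is at most the probability that exactly one of them exceeds $s$. Averaging over $s\in[a,a+l]$ shows that, for some $s$ in this interval,
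$$\mathcal E(1[X>s])\le l^{-1}\big(\mathcal E(X)\Pr[\max(X,X')>a]\big)^{1/2}.\tag{S2}$$

### 2.1 One operator accounts for all errors

Put $\varphi=\rho_{12}^z$, $A=V_{1\to3}$ and $B=V_{2\to3}$.

**Lemma 2.1.** *There is $d\ge0$ on party 1, with $\tau(d)\lesssim\varepsilon$, such that for all effects $M,Y$ on party 1:*

*(a) $\mathcal E(T(M))\lesssim\tau(dM)$;*

*(b) $\frac14|[M,T(Y)]|_2^2\le\|M-E_3M\|_\rho^2\lesssim\mathcal E(M)+\tau(dM)$;*

*(c) $\|M^{1/2}(A\varphi-\rho^z)\|_2^2+\|M^{1/2}(B\varphi-\rho^z)\|_2^2\le\tau(dM)$.*

*Proof.* Let $M$ be an effect on any party $k$, and put $L_i=E_iM$ and $L_j=E_jM$. With $V=V_{i\to j}$, the state $\rho^{(i)}=V\rho_{ik}V^\dagger$ is within $2\varepsilon$ of $\rho$. For an effect $H$ on $ij$, put $H'=\operatorname{Tr}_jV^\dagger HV$. Kadison's inequality gives $\tau(H'^2)\le\operatorname{Tr}\rho H^2$, and $\operatorname{Tr}\rho^{(i)}HM=\tau(H'L_i)$. Therefore
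$$2\operatorname{Tr}\rho HM-\operatorname{Tr}\rho H^2\le\tau(L_i^2)+2\operatorname{Tr}|\rho-\rho^{(i)}|M .$$
For $H=(L_i+L_j)/2$, the left side equals $\frac12\tau(L_i^2)+\frac12\tau(L_j^2)+\frac14\|L_i-L_j\|_\rho^2$. Averaging with the same bound for $j$ gives
$$\|E_iM-E_jM\|_\rho^2\le\nu_k(M),\tag{S3}$$
where $\nu_k$ is a positive linear functional with $\nu_k(1)\lesssim\varepsilon$.

Now let $M$ act on party 1, and put $N=T(M)$. By (S3) applied to $E_2M$, we have $\|N-E_3N\|_\rho^2\le\nu_2(E_2M)$. By (S3) applied to $N$, it follows that $\mathcal E(N)\le2\nu_2(E_2M)+2\nu_1(N)$. Similarly, $\|M-E_3M\|_\rho^2\le2\mathcal E(M)+2\nu_1(M)$.

Define $\tau(dM)$ as the sum of $\nu_2(E_2M)$, $\nu_1(T(M))$, $\nu_1(M)$ and the left side of (c). Only the first inequality of (b) remains. For any $X$ on party 1,
$$\tau(X[M,T(Y)])=\operatorname{Tr}\rho\,[X\,E_2Y,\ M-E_3M].$$
The modulus of the right side is at most $2|X|_2\|M-E_3M\|_\rho$. ∎

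Put
$$\kappa=\varepsilon^{1/8},\qquad b=1[d+T(d)>\sqrt\varepsilon],\qquad \ell(N)=\tau(N)-\tau(NT(N)).$$
Then $\tau(b)\lesssim\kappa^4$, and $\ell(N)=\tau(N-N^2)+\mathcal E(N)$ for effects $N$.

A *cell* is a nonzero projector $p$ on party 1 with
$$\mathcal E(p)+\tau(dp)\le C_1\kappa^2\tau(p),$$
where the universal constant $C_1$ comes from the next lemma.

**Lemma 2.2 (Repair).** *Let $N\ne0$ be an effect with $\ell(N)+\tau(bT(N))\le\gamma\tau(N)$, where $\gamma$ is below a universal constant. Then some cell $p$ satisfies $|p-N|_1\lesssim\sqrt\gamma\,\tau(N)$.*

*Proof.* Put $M=(1-b)T(N)(1-b)$ and $L=T(M)$. We have $|N-T(N)|_2^2\le\mathcal E(N)$ and $|T(N)-M|_2^2\le2\tau(bT(N))$. Hence $|L-N|_2^2\lesssim\gamma\tau(N)$.

By the definition of $b$, $\tau(dM)+\tau(dL)\le\kappa^4\tau(N)$. So $\mathcal E(L)\lesssim\kappa^4\tau(N)$ by Lemma 2.1(a). By (S2) and Markov's inequality, there is $s\in[\frac13,\frac23]$ for which $p=1[L>s]\le3L$ satisfies $\mathcal E(p)+\tau(dp)\lesssim\kappa^2\tau(N)$.

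Let $r=1[N>\frac12]$. Then $|N-r|_2^2\le|N-r|_1\le2\gamma\tau(N)$. The distance $|L-p|_2$ is at most twice the distance from $L$ to any projector, so $|p-r|_2^2\lesssim\gamma\tau(N)$. Since $\tau(p)+\tau(r)\le5\tau(N)$, the Cauchy–Schwarz inequality gives the bound on $|p-N|_1$. In particular $\tau(p)\ge\tau(N)/2$, so $p$ is a cell. ∎

The quality of the repaired cell does not depend on $\gamma$.

The positive part of $p-E_1E_jp$ has rank at most that of $p$, and the operator has trace zero. With Lemma 2.1(b), this shows that every cell satisfies
$$|p-E_1E_jp|_1\lesssim\kappa\,\tau(p)\qquad(j=2,3).\tag{S4}$$

### 2.2 Cells on which the state factorizes

For a cell $p$, let $\pi_p=p/\operatorname{Tr}p$ and $\sigma_p=E_3p/(q_3\tau(p))$. These are the marginals of $p\rho_{13}p/\tau(p)$.

**Lemma 2.3.** *For every effect $Y$ on party 1 there is a cell $p$ with*
$$\frac{\tau(pY)}{\tau(p)}\le\tau(Y)+O(\sqrt\kappa),\qquad
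\Big\|\frac{p\rho_{13}p}{\tau(p)}-\pi_p\otimes\sigma_p\Big\|_1\lesssim\kappa^{1/16}.\tag{S5}$$

*Proof. Step 1: the variational problem.* By Lemma 2.1(a) and (S2), there is $s\in[\tau(Y)+\kappa,\tau(Y)+2\kappa]$ for which $W=1[T(Y)>s]$ has $\mathcal E(W)\lesssim\kappa^3$. Markov's inequality gives $\tau(1-W)\ge\kappa/2$. For effects $N$ put
$$\lambda(N)=\ell(N)+\tau\big((b+W)T(N)\big),\qquad \Psi(N)=\kappa\tau(N)-\lambda(N).$$
Let $G$ maximize $\Psi$. Since $\lambda(1-W)\le2\mathcal E(W)+\tau(b)\lesssim\kappa^3$, we have $\Psi(G)>0$.

Call a cell $p$ *admissible* if $\tau(pG)\ge\tau(p)/2$. Repairing $G$ by Lemma 2.2 gives an admissible cell. From now on, $p$ is an admissible cell of least rank.

*Step 2: $p$ lies almost entirely inside $G$.* Write $G=G_p+G'+Z$, where $G_p=pGp$ and $G'=(1-p)G(1-p)$. The off-diagonal part $Z$ is traceless and has $|Z|_2^2\le2\tau(p)$. By Lemma 2.1(b), $|\tau(Z\,T(N))|\lesssim\kappa\tau(p)$ for every effect $N$. Also $0\le\tau(G_pT(G'))\le\mathcal E(p)$. Expanding $\Psi$ gives
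$$\Psi(G)=\Psi(G_p)+\Psi(G')+O(\kappa\tau(p)).$$
As $\Psi(G')\le\Psi(G)$, it follows that $\lambda(G_p)\lesssim\kappa\tau(p)\le2\kappa\tau(G_p)$.

Repair $G_p$. The resulting cell is admissible, because $\tau(G_pG)=\tau(G_p^2)\ge(1-O(\kappa))\tau(G_p)$. Its rank is therefore at least that of $p$, which gives
$$\tau(p-G_p)\lesssim\sqrt\kappa\,\tau(p),\qquad \tau\big((b+W)T(p)\big)\lesssim\sqrt\kappa\,\tau(p).\tag{S6}$$
By (S4), $\tau(pY)=\tau(T(p)T(Y))+O(\kappa\tau(p))$. Since $T(Y)\le s+W$, the first bound in (S5) follows.

*Step 3: $p$ cannot be split.* Suppose that a projector $r\le p$ satisfies
$$\kappa^{1/4}\tau(p)\le\tau(r)\le\tfrac12\tau(p),\qquad\mathcal E(r)\le\sqrt\kappa\,\tau(p).$$
By (S6), both $\lambda(r)$ and $\tau(r(1-G))$ are $O(\kappa^{1/4}\tau(r))$. Repairing $r$ gives an admissible cell of smaller rank than $p$. So no such $r$ exists.

Let $h=php$ be Hermitian, let $m$ be a median of its eigenvalues on the range of $p$, and put $X=h-mp$. Take $a>0$ with $a^2\ge C\mathcal E(X)/(\kappa\tau(p))$. On the interval $[a/2,a]$, the probability in (S2) is at most $\tau(p)+4\mathcal E(X)/a^2\lesssim\tau(p)$.

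If $\tau(1[X>a])\ge\kappa^{1/4}\tau(p)$, then (S2) produces a projector $r$ of the excluded kind. The same applies to $-X$. Splitting $\tau(X^2)$ at $|X|=a$ therefore gives
$$\tau(X^2)\lesssim\mathcal E(X)/\kappa+\kappa^{1/8}\big(\tau(p)\tau(X^4)\big)^{1/2}.$$
Since $m^{2n}\tau(p)\le2\tau(h^{2n})$ for $n=1,2$, we obtain
$$\min_{x\in\mathbb R}|h-xp|_2^2\lesssim\frac{\mathcal E(h)}\kappa+\kappa\tau(h^2)+\kappa^{1/8}\big(\tau(p)\tau(h^4)\big)^{1/2}.\tag{S7}$$

*Step 4: factorization.* Put $p'=E_2p$, and let $\simeq$ denote Hilbert–Schmidt distance $O(\kappa\sqrt{\tau(p)})$. By Lemma 2.1(c) and (S1),
$$pAp\varphi\simeq pAp'\varphi=p'pA\varphi\simeq p'p\rho^z\simeq p\rho^z\simeq Bp\varphi\simeq Bp'\varphi ,$$
and also $p\rho^z\simeq pA\varphi$.

Let $a_\alpha$ be the matrix entries of $A$ in a basis of party 3. The entries of $Bp'$ act on party 2. Hence
$$\sum_\alpha\mathcal E(pa_\alpha p)+\sum_\alpha|pa_\alpha(1-p)|_2^2\lesssim\kappa^2\tau(p).$$
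Because $\rho_1$ is scalar, $\sum_\alpha a_\alpha^\dagger a_\alpha=\sum_\alpha a_\alpha a_\alpha^\dagger=1$. So the real and imaginary parts $h_\beta$ of the operators $pa_\alpha p$ satisfy $\sum_\beta h_\beta^2\le p$.

Let $h$ be the sum of the $h_\beta$ with independent random signs. Then $\mathbb E\,\tau(h^2)\le\tau(p)$ and $\mathbb E\,\tau(h^4)\le3\tau((\sum_\beta h_\beta^2)^2)\le3\tau(p)$. Averaging (S7) yields
$$\sum_\alpha\min_{x\in\mathbb C}|pa_\alpha-xp|_2^2\lesssim\kappa^{1/8}\tau(p).$$
Equivalently, $\|p\rho_{13}^z-p\otimes y\|_2^2\lesssim\kappa^{1/8}\tau(p)$ for an operator $y$ on party 3. Multiplying by the adjoint shows that $p\rho_{13}p/\tau(p)$ is within $O(\kappa^{1/16})$ of a product, and hence of the product of its marginals. ∎

### 2.3 From cells to a readable mixture

The cells that satisfy the second bound in (S5) form a compact set. By the first bound and the minimax theorem, there is a finitely supported distribution $\mu_p$ on this set such that
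$$F=\sum_pw_p\,p,\qquad w_p=\mu_p/\tau(p),$$
satisfies $|F-1|_1\lesssim\sqrt\kappa$.

For a cell, $\|p-\sqrt{E_2p}\|_\rho^2\le\operatorname{Tr}\rho\,|p-E_2p|=2\mathcal E(p)$. So $p\rho_{13}p$ is within $O(\kappa\tau(p))$ of $\operatorname{Tr}_2(\rho\,E_2p)$. Summing with weights $w_p$ gives
$$\rho_{13}\approx\sum_p\mu_p\,\pi_p\otimes\sigma_p.\tag{S8}$$

Put $K=\min(1,F^{-1/2})$ and $M_p=w_pKpK$. Then $\sum_pM_p\le1$, and $\sum_p|M_p-w_pp|_1$ is small by the gentle measurement lemma. The measure
$$J(p,r)=\mu_p\operatorname{Tr}\pi_pM_r$$
is at small $\ell^1$ distance from the symmetric measure $\tau(M_pM_r)$.

The test $\sum_rM_r\otimes E_3r$ accepts $\rho_{13}$ except with small probability. By (S8), the ratio $\tau(E_3p\,E_3r)/\tau(p)\le1$ is near $1$ for all but a small $J$-mass of pairs. By symmetry, so is the ratio with denominator $\tau(r)$.

For such pairs, $|E_3p-E_3r|_2^2$ is small relative to $\max(\tau(p),\tau(r))$. By Lemma 2.1(b), the same holds for $|p-r|_2^2$. Thus, for some small $\alpha$, pairs with $\|\pi_p-\pi_r\|_1\le\alpha$ have $J$-mass at least $1-\alpha$.

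Call $p$ *central* if measuring $\pi_p$ with $(M_r)$ returns a cell within distance $\alpha$ with probability above $3/4$. The other cells have small total weight. If two central cells are within distance $1/2$, their $\alpha$-balls intersect, so they are within distance $2\alpha$. Being within distance $2\alpha$ is therefore an equivalence relation on central cells.

For a class $x$, let $\mu_x$ be its weight, let $\pi_x,\sigma_x$ be its average states, and put $M_x=\sum_{p\in x}M_p$. Then
$$\rho_{13}\approx\sum_x\mu_x\,\pi_x\otimes\sigma_x ,$$
and $(M_x)$ returns $x$ except with small probability. By (S4), the measurements $(M_x)$, $(E_2M_x)$ and $(E_3M_x)$ agree in $\rho$ except with small probability. So party 3 can also read $x$.

Let $\Phi$ and $\Phi'$ be the channels given by conjugation with $V_{3\to2}$ and $V_{1\to2}$. Both nearly recover $\rho$ from $\rho_{13}$, so
$$\rho\approx\sum_x\mu_x\,\pi_x\otimes\Phi(\sigma_x),\qquad\rho\approx\sum_x\mu_x\,\Phi'(\pi_x)\otimes\sigma_x .$$
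By the first formula, measuring $(M_x)$ on party 1 and preparing $\pi_x$ changes $\rho$ by a small amount. In the second formula, party 3 reads $x$ and party 1 agrees with it. Applying the same operation to that formula therefore gives
$$\rho\approx\sum_x\mu_x\,\pi_x\otimes\operatorname{Tr}_1\Phi'(\pi_x)\otimes\sigma_x .$$
After normalization this mixture is readable, since the three measurements agree. This completes the proofs of Proposition 1 and Theorem 1. ∎

## Supplementary Note 3. Proof of Corollary 1

By Lemma 1.1(c), replace $\psi_{123}$ by a nearby $\rho$ with maximally mixed one-party marginals. The spectra of $\rho$ and of each $\rho_{ij}$ are nearly flat of rank $q$. Let $P$ and $P_{ij}$ be their spectral projectors above $1/(2q)$.

Then $\rho^{1/2}\approx P/\sqrt q$ and $\rho_{ij}^{1/2}\approx P_{ij}/\sqrt q$ in Hilbert–Schmidt norm. The partial traces of $P_{ij}\le2q\rho_{ij}$ are at most $2$. So (S1) gives
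$$\rho_{ij}^{1/2}\rho_j^{-1/2}\rho_{jk}^{1/2}\approx P_{ij}P_{jk}/\sqrt q .$$
The left side is a unit vector. The inner product of the right side with $P/\sqrt q$ is $\langle P_{ij}P,P_{jk}P\rangle/q\approx1$, because $\operatorname{Tr}\rho P_{ij}\approx1$. Hence $m_{1/2}(\rho)$ is small, and $\psi_{123}\approx\sigma$ with $\sigma$ as in (1).

Draw an eigenvalue $\mu_x\lambda_1\lambda_2\lambda_3$ of $\sigma$ with probability equal to its value, where $\lambda_i$ is an eigenvalue of $\sigma_x^i$. Except with small probability, this number and the three numbers $\mu_x\lambda_i$ all have ratio near $1$ to $1/q$. Hence each $\lambda_i\approx1$ and $q\mu_x\approx1$.

So $\sigma\approx q^{-1}\sum_j|e_jf_jg_j\rangle\langle e_jf_jg_j|$ for orthonormal bases. Uhlmann's theorem supplies the fourth basis. ∎

## Supplementary Note 4. Proof of Theorem 2

A *plane* is a set $\{a,a+\delta,a+\gamma,a+\delta+\gamma\}$ with distinct $\delta,\gamma$ of odd Hamming weight. There are twelve planes. The complement of a plane is a plane, and a plane through $R$ consists of $R$ and a line that belongs to $\Gamma$.

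### Step 1: the marginals

We first show that
$$X\notin\Gamma,\quad X\cup\{v\}\in\Gamma\quad\Longrightarrow\quad\psi_{vX}\approx\tfrac1D\otimes\psi_X.\tag{S9}$$
The set $Y$ of the remaining sites is also outside $\Gamma$. Enlarge the spaces of $X$ and $Y$ if necessary. By Uhlmann's theorem there are $\chi,\chi'\approx\psi$ with $\chi_{RY}=\frac1D\otimes\psi_Y$ and $\chi'_{RX}=\frac1D\otimes\psi_X$.

Put $K=\psi_X^{1/2}\otimes\psi_Y^{-1/2}$, with inverses on supports. The $RY$ marginal of $\psi_Y^{-1/2}\chi$ has operator norm $1/D$, and so does its $vX$ marginal. Hence the $vX$ marginal of $K\chi$ is at most $\frac1D\otimes\psi_X$. In particular $\|K\chi\|\le1$, and by symmetry $\|K^{-1}\chi'\|\le1$.

The function $g(k)=\max(0,(3-k^{-2})/2)$, with $g(0)=0$, is bounded and satisfies $g(k)\le k$. Since $\psi$ lies in the support of $K$,
$$\langle\chi,K\chi\rangle\ge\langle\chi,g(K)\chi\rangle\approx\langle\chi',g(K)\chi'\rangle\ge1-C\varepsilon^c .$$
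So $K\chi\approx\psi$, which proves (S9).

Given distinct sites $v,a,b$, apply (S9) with $X=\{a,b,v+a\}$ if $\{v,a,v+a\}\in\Gamma$, exchanging $a$ and $b$ if necessary. The only remaining case is $\{v,a,b\}=\{110,101,011\}$ for $\Gamma_{\rm NF}$, where $X=\{a,b,100\}$ works. With the hypothesis on $R$, this shows that all marginals on at most three systems are nearly maximally mixed.

If a plane $\Pi$ avoids $R$, then $\psi_{R\Pi}\approx\frac1D\otimes\psi_\Pi$, and $\psi_{R\Pi}$ has the nonzero spectrum of the other three sites. So $\psi_\Pi$ is nearly flat of rank $D^2$. By purity, the same holds for the complementary plane.

Corollary 1 now applies, with $q=D^2$, to the four pairs $\{v,v+\delta\}$ for every $\delta$ of odd weight.

### Step 2: a group for each plane

Let $\Pi=\{a,b,c,d\}$ have $\delta$-pairs $ab,cd$ and $\gamma$-pairs $ac,bd$. Identify vectors on $\Pi$ isometrically with matrices from $bd$ to $ac$, under the normalized norm $|\cdot|_2$. The two GHZ structures give two subspaces of dimension $D^2$.

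- $\mathcal A$ is spanned by the $A_j\otimes B_j$, where $(A_j)$ and $(B_j)$ are orthonormal bases of the $D\times D$ matrices.
- $\mathcal D$ consists of the matrices $Q\Lambda Q'^\dagger$ with $\Lambda$ diagonal, for fixed unitaries $Q,Q'$.

The maximally mixed states on both are near $\psi_\Pi$. The marginals on three systems show that most $A_j$ and $B_j$ are near unitaries.

We can therefore choose a small $\beta$, dominating all earlier errors, with the following properties. The projectors onto the two spaces satisfy $\operatorname{Tr}P_{\mathcal D}(1-P_{\mathcal A})\le\beta^3D^2$. For each $j$ in a set $\mathcal J$ of at least $(1-\beta)D^2$ indices, there is a product unitary $X_j$ within $\beta$ both of $A_j\otimes B_j$ and of a unitary in $\mathcal D$.

Write $U\sim U'$ if $|U-e^{\mathrm i\theta}U'|_2\lesssim\beta$ for some $\theta$. A *word* is a product $N$ of at most three factors $X_kX_l^{-1}$ with $k,l\in\mathcal J$. It is within $O(\beta)$ of a unitary $\hat N=Q\Lambda Q^\dagger$. Left multiplication by $\hat N$ preserves $\mathcal D$, so
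$$\sum_j\big|(1-P_{\mathcal A})\hat NP_{\mathcal D}(A_j\otimes B_j)\big|_2^2\le\beta^3D^2 .$$
Thus $NX_j$ is within $O(\beta)$ of $\mathcal A$ for all but $O(\beta D^2)$ indices $j$.

A unit product vector $A\otimes B$ that close to $\mathcal A$ satisfies
$$\sum_m|\langle A_m,A\rangle|^2\,|\langle B_m,B\rangle|^2\ge1-O(\beta^2).$$
So $A\sim A_m$ and $B\sim B_m$ for a single $m$. Different $j$ give different $m$, because the $X_j$ are nearly orthogonal. Hence, for all but $O(\beta D^2)$ indices $j$,
$$NX_j\sim X_m\quad\text{for some }m\in\mathcal J.\tag{S10}$$

Apply (S10) to two words with a common $j$. Either the words satisfy $N\sim N'$, or their factors on $a$, and also those on $c$, have inner product $O(\beta)$. This gap makes $\sim$ an equivalence relation on words.

By (S10), every word is equivalent to $X_mX_j^{-1}$ for $(1-O(\beta))D^2$ pairs $(m,j)$. For fixed $l$, the words $X_kX_l^{-1}$ are inequivalent. So the classes form a group $\mathcal G_\Pi$ of order $(1+O(\beta))D^2$. It is abelian, because the $\hat N$ commute.

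Fix $l\in\mathcal J$ and a representative $N$ of each class $g$. The map $Z\mapsto NZX_l^{-1}N^{-1}X_l$ is a product unitary $\bigotimes_{v\in\Pi}u_v(g)$. It has three properties.

1. $u_v(g)u_v(h)\sim u_v(g+h)$ for each $v$, by construction.
2. $\bigotimes_vu_v(g)\,\psi\approx\psi$. Replacing $N$ by $\hat N$, and $X_l$ by its approximant in $\mathcal D$, gives a map that fixes $\mathcal D$ pointwise. The replacement has a small effect on $\psi$, because $\psi_{ac}$ and $\psi_{bd}$ are nearly maximally mixed.
3. If $u_v(g)$ commutes with every $u_v(h)$ up to $O(\beta)$, then $g=0$. To see this for $v=a$, use $D^{-2}\sum_kA_kUA_k^\dagger=\tau(U)1$. Averaging the conjugates of $u_a(g)$ over the classes of $X_kX_l^{-1}$ shows that $u_a(g)$ is near a scalar in $|\cdot|_1$. But $|\tau(u_a(g))|\lesssim\beta$ for $g\neq0$. The same argument applies on $c$, and $u_b,u_d$ are unitarily equivalent to the complex conjugates of $u_a,u_c$.

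### Step 3: exact representations

Take the plane $\Pi_0=\{000,100,010,110\}$ and the three planes $\Pi_j=\{000,001,j,j+001\}$ for $j\in\{100,010,110\}$. Any two of them meet in two points.

The group commutator of approximate stabilizers from two of these planes is a product $U\otimes U'$ on those two points, and it nearly fixes $\psi$. Since that marginal is nearly maximally mixed, $|\tau(U)\tau(U')|\approx1$. So $U$ and $U'$ are near scalars.

Let $\mathcal G$ be the product of the four groups. Define $u_v$ on $\mathcal G$ by multiplying the factors from the planes through $v$. After enlarging $\beta$, there are phases $\omega_v$ with
$$|u_v(g)u_v(h)-\omega_v(g,h)u_v(g+h)|_2\lesssim\beta\qquad\text{for all }g,h .$$
By associativity, the coboundary of $\omega_v$ is $e^{\mathrm i\theta}$ with $|\theta|\lesssim\beta$. The coboundary of $\theta$ is small and lies in $2\pi\mathbb Z$, so it vanishes. Averaging over one argument writes $\theta$ as the coboundary of a real cochain of size $O(\beta)$. We may therefore assume that $\omega_v$ is an exact cocycle.

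On $\mathbb C^D\otimes\ell^2(\mathcal G)$ define
$$\lambda_v(g)|h\rangle=\omega_v(g,h)|g+h\rangle,\qquad V_v\,\xi=|\mathcal G|^{-1/2}\sum_hu_v(h)^\dagger\xi\otimes|h\rangle .$$
Then $\lambda_v$ is a projective representation, $V_v$ is an isometry, and $\|\lambda_v(g)V_v-V_vu_v(g)\|_2\lesssim\beta\sqrt D$.

Average $V_vV_v^\dagger$ over $\lambda_v$, and let $K_v$ be the spectral subspace of the average above $\frac12$. This subspace is invariant, and its projector is within $O(\beta\sqrt D)$ of $V_vV_v^\dagger$ in Hilbert–Schmidt norm. So $\dim K_v/D\approx1$.

Let $\mathcal Z_v$ be the subgroup of those $g$ with $\omega_v(g,h)=\omega_v(h,g)$ for all $h$. We use the standard description of irreducible projective representations of a finite abelian group. Each has dimension $|\mathcal G/\mathcal Z_v|^{1/2}$. In a suitable basis it consists of multiples of Weyl operators, which are traceless outside $\mathcal Z_v$.

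By property 3, $\mathcal G_\Pi$ embeds in $\mathcal G/\mathcal Z_v$ whenever $v\in\Pi$. The irreducible dimension is thus at least $(1-O(\beta))D$, so $K_v$ is irreducible. The embedding then has index below $2$ and is onto. The four planes all contain $R$ and cover the eight systems. Hence all $K_v$ have the same dimension $D'$, with $D'/D\approx1$, and $|\mathcal G|=D'^8$.

### Step 4: the exact code

Let $\phi$ be the normalized projection of $(\bigotimes_vV_v)\psi$ onto $\bigotimes_vK_v$. The one-system marginals are nearly maximally mixed, so $\phi\approx(\bigotimes_vV_v)\psi$. For the same reason, each $\Lambda(g)=\bigotimes_v\lambda_v(g)$ nearly fixes $\phi$ up to a phase.

The commutators of the $\Lambda(g)$ therefore form a bicharacter that is everywhere near $1$. Such a bicharacter is trivial, so the $\Lambda(g)$ commute.

The point $j+001$ lies only in $\Pi_j$. Property 3, applied at these three points and then at $R$, gives $\bigcap_v\mathcal Z_v=0$. So $\Lambda(g)$ is traceless for $g\ne0$. After rephasing, $\Lambda$ is the regular representation of $\mathcal G$, and its joint eigenvectors $\phi_n$ form a basis of stabilizer states. Since
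$$\sum_n|\langle\phi_n,\phi\rangle|^4=\frac1{|\mathcal G|}\sum_g|\langle\phi,\Lambda(g)\phi\rangle|^2\approx1,$$
one of them, $\psi'$, satisfies $\psi'\approx\phi$ after a choice of phase.

For $X\notin\Gamma$, we now have $\psi'_{RX}\approx\frac1{D'}\otimes\psi'_X$. For a stabilizer state, these two states are maximally mixed on nested subspaces whose dimensions have an integer ratio. They are therefore equal, and $\psi'$ is a code with error $0$. By Theorem 1 of Ref. [1], such a code exists only if $D'$ is a power of $2$ for $\Gamma_{\rm F}$, and only if $D'$ is odd for $\Gamma_{\rm NF}$. ∎
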